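\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Robust strange attractors for the damped and periodically forced beam equation}
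\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the infinite dimensional Duffing-like equation that describes a hinged extensible beam with viscous damping, driven by a spatially uniform force. It is known that a small force leaves the buckled beam with only three asymptotic regimes, and that Melnikov's method produces horseshoes, which however are not attracting.

We prove that the equation has strange attractors. For an open set of loads and dampings a purely sinusoidal force is enough. For every load and every damping, a sum of two sinusoids is enough. All solutions starting in an open set have a positive Lyapunov exponent, and almost all of them accumulate on a set of positive entropy. These properties survive small changes of the parameters and of the force. The proof involves neither truncations nor computer assistance.

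\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020:} 35B41, 35L76, 37D45, 37L30, 74H65.

\vspace{2ex}
\noindent{\bf Key words:} extensible beam, Duffing equation, strange attractor, Lorenz attractor, homoclinic butterfly, averaging.
\end{abstract}

\section{Introduction}

Let $H:=L^{2}((0,\pi))$, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. Let $Au:=-u_{xx}$ with Dirichlet boundary conditions, so that $A$ has eigenvalues $k^{2}$ and eigenvectors $e_{k}:=\sqrt{2/\pi}\,\sin kx$. This paper is about the long time behavior of solutions to
\begin{equation}
u''+\delta u'+A^{2}u-\lambda Au+|A^{1/2}u|^{2}Au=f(t),
\label{eqn:beam}
\end{equation}
where $\delta>0$ is the damping and $\lambda\in\re$ is the axial load. Written out in full, this is
\[
u_{tt}+\delta u_{t}+u_{xxxx}+\lambda u_{xx}-\left(\int_{0}^{\pi}u_{x}^{2}\,dx\right)u_{xx}=f,
\]
with $u=u_{xx}=0$ at both ends. A beam with any length and any positive stiffness coefficients is brought to this form by rescaling $t$, $x$ and $u$. The forces we have in mind do not depend on $x$, the basic example being $f=B\cos\omega t$.

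\step{Physical background}

In 1979 Moon and Holmes~\cite{MH} shook a buckled beam sinusoidally and observed irregular oscillations that did not die out. They interpreted them as motion on a strange attractor, and compared them with the solutions of Duffing's equation, which is the one-mode truncation of the model. Holmes and Marsden~\cite{HM} then took up the problem of establishing chaos for the partial differential equation itself, namely for (\ref{eqn:beam}) with $1<\lambda<4$ and $f=B\cos\omega t$.

\step{Order, horseshoes and attractors}

When the force is small there is no chaos. Ghisi, Gobbino and Haraux~\cite{GGH} proved that, for $1<\lambda<4$ and any sufficiently small force, the solutions fall into exactly three classes, and any two solutions of the same class are asymptotic to each other.

In the opposite direction, it is shown in~\cite{HM} that there is a Smale horseshoe when $\delta$ and $B$ are both small, with $B/\delta$ above Melnikov's threshold. This line of research was continued in~\cite{RS,BC,BF}. A horseshoe, however, is a set of saddle type. Its presence is compatible with almost all solutions being asymptotically periodic, and so it does not account for sustained chaos.

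Strange attractors have been obtained by rank one theory, for sets of parameters of positive measure, in planar equations with a forced dissipative homoclinic loop~\cite{WO} and in periodically kicked parabolic equations~\cite{LWY}. As far as we know, the existence of a strange attractor for (\ref{eqn:beam}) under a uniform force has remained open.

\step{Our results}

We prove that (\ref{eqn:beam}) has strange attractors, and that it has them for \emph{open} sets of parameters.
\begin{itemize}
\item For an open set of pairs $(\delta,\lambda)$, contained in the range $1<\lambda<4$ of~\cite{HM,GGH}, this happens with the force $B\cos\omega t$ (Theorem~\ref{thm:one}).
\item For \emph{every} $\delta>0$ and \emph{every} $\lambda\in\re$, it happens with a force $B_{1}\cos\omega_{1}t+B_{2}\cos\omega_{2}t$ (Theorem~\ref{thm:two}). Thus neither weak damping nor buckling is needed for sustained chaos.
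\end{itemize}
Every solution in a neighborhood of the attractor is exponentially unstable, and no small perturbation can create a stable periodic solution there (Theorem~\ref{thm:robust}). The amplitudes and frequencies that we use are large, so these are not the low frequency attractors of the experiment in~\cite{MH}.

\step{The mechanism and its sources}

Our attractors expand two-dimensional areas. They are therefore invisible in Duffing's equation, whose flow contracts areas. We drive a high mode close to resonance. Its vibration adds to the tension of the beam and acts on a second mode, which in turn detunes the first. Such interactions between widely spaced modes have been studied by formal averaging and in experiments by Nayfeh and coworkers~\cite{NN,MN}. We show that, near the point where the driven mode is about to jump into resonance, the whole equation is governed by
\begin{equation}
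X''+X'=(a-Z)X,\qquad Z''+Z'+cZ=qZ^{2}+X^{2}.
\label{eqn:model}
\end{equation}

We then prove that (\ref{eqn:model}) has an attractor of Lorenz type. For this we use Shilnikov's criterion~\cite{Sh}, proved by Robinson~\cite{Ro} and by Ovsyannikov and Turaev~\cite{OT}. It requires a homoclinic orbit whose so-called separatrix value is nonzero and not too large. That value has been estimated near integrable limits, as in~\cite{OT}, or by computer, as in~\cite{CTZ}. Here we proceed differently. We find the orbit by shooting, in the spirit of~\cite{HT,TT}. The separatrix value is nonzero because the linearized equation is a cyclic feedback system in the sense of~\cite{MS}, and it is small because we force the orbit to linger near a second equilibrium. Finally, we return to (\ref{eqn:beam}) through a Hilbert space version of the principle, due to Turaev and Shilnikov~\cite{TS}, that the area expansion of a Lorenz attractor survives time-dependent perturbations.

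\step{Structure of the paper}

Section~\ref{sec:statements} contains the definitions and the main results. In section~\ref{sec:main} we state four propositions and deduce the main results from them. The propositions are proved in section~\ref{sec:aux}.

\section{Statements}\label{sec:statements}

\subsection{Preliminaries}

The energy space is $\HH:=D(A)\times H$, with norm $\|\cdot\|$. For every continuous $f:[0,+\infty)\to H$, equation (\ref{eqn:beam}) is globally well posed in $\HH$, forward and backward in time (see~\cite[section~2.1]{GGH}). We write $\Phi_{t}$ for the map $(u(0),u'(0))\mapsto(u(t),u'(t))$. It is smooth because the nonlinearity is a continuous polynomial. We need the following standard fact.

\begin{lemma}[Dissipativity]\label{lemma:diss}
Let $f$ be continuous and periodic. Then there is a bounded set $\mathcal{B}\subseteq\HH$ that contains the image under $\Phi_{t}$ of any given bounded set for all large $t$. Moreover, $\Phi_{t_{n}}(U_{n})$ has a convergent subsequence whenever $U_{n}$ is bounded and $t_{n}\to+\infty$.
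\end{lemma}

\begin{proof}
Set $m:=|A^{1/2}u|^{2}$. Since $2m(m-\lambda)\geq(m-\lambda)^{2}-\lambda^{2}$, for small $\ep>0$ the energy
\[
E:=\tfrac12|u'|^{2}+\tfrac12|Au|^{2}+\tfrac14(m-\lambda)^{2}+\ep\langle u,u'\rangle
\]
satisfies $E'\leq-c_{0}E+C$ with $c_{0}>0$. This proves the first statement, and it bounds $m$ and $m'=2\langle Au,u'\rangle$. Let $w$ and $f_{+}$ be the projections of $u$ and $f$ onto the modes $k\geq k_{0}$, and set
\[
E_{+}:=|w'|^{2}+|Aw|^{2}+(m-\lambda)|A^{1/2}w|^{2}+\delta\langle w,w'\rangle.
\]
For large $k_{0}$ this is equivalent to $|w'|^{2}+|Aw|^{2}$, and
\[
E_{+}'=-\delta E_{+}+m'|A^{1/2}w|^{2}+\langle2w'+\delta w,f_{+}\rangle\leq-\tfrac{\delta}{2}E_{+}+C|f_{+}|^{2}.
\]
Since $\sup_{t}|f_{+}(t)|\to0$ as $k_{0}\to+\infty$, the second statement follows.
\end{proof}

We call a subset of $\HH$ \emph{negligible} if it is contained in a countable union of closed sets, each of which meets every translate of one fixed finite dimensional subspace in a set of Lebesgue measure zero. A negligible set is meager, and it is also shy in the sense of~\cite{HSY}.

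\begin{defn}[Sustained chaos]\label{defn:chaos}
Equation (\ref{eqn:beam}) is \emph{chaotic} in a nonempty open set $\UU\subseteq\HH$ if there exist $\chi>0$ and $r_{0}>0$ with the following properties.
\begin{enumerate}
\item[(1)] \emph{(Positive Lyapunov exponent)} For every $U\in\UU$,
\[
\liminf_{t\to+\infty}\frac1t\log\|D\Phi_{t}(U)\|\geq\chi.
\]
\item[(2)] \emph{(Sensitive dependence)} For every $V\in\HH$, all $U\in\UU$ outside a negligible set satisfy
\[
\limsup_{t\to+\infty}\|\Phi_{t}(U)-\Phi_{t}(V)\|\geq r_{0}.
\]
\end{enumerate}
The equation has a \emph{strange attractor} if, in addition, $f$ is periodic and the following hold for some period $T$ of $f$, not necessarily the minimal one.
\begin{enumerate}
\item[(3)] \emph{(Attraction)} We have $\Phi_{T}(\UU)\subseteq\UU$, and there is a compact set $\mathcal{K}=\Phi_{T}(\mathcal{K})\subseteq\UU$ that attracts every bounded subset of $\UU$ uniformly under iteration of $\Phi_{T}$.
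\item[(4)] \emph{(Positive entropy)} For all $U\in\UU$ outside a negligible set, the restriction of $\Phi_{T}$ to the $\omega$-limit set of $U$ has topological entropy at least $\chi T$.
\end{enumerate}
\end{defn}

\subsection{Main results and consequences}

We begin with the equation of Holmes and Marsden.

\begin{thm}[Sinusoidal force]\label{thm:one}
There exist a nonempty open interval $\mathcal{I}\subseteq(1,6/5)$ and $\delta_{0}>0$ with the following property. For every $\lambda\in\mathcal{I}$ and every $\delta\in(0,\delta_{0})$, there is a nonempty open set of pairs $(B,\omega)$ for which equation (\ref{eqn:beam}) with
\[
f(t,x)=B\cos\omega t
\]
has a strange attractor.
\end{thm}

A second frequency removes all restrictions on the beam.

\begin{thm}[Arbitrary damping and load]\label{thm:two}
For every $\delta>0$ and every $\lambda\in\re$, there is a nonempty open set of quadruples $(B_{1},B_{2},\omega_{1},\omega_{2})$ of positive numbers for which equation (\ref{eqn:beam}) with
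\[
f(t,x)=B_{1}\cos\omega_{1}t+B_{2}\cos\omega_{2}t
\]
is chaotic in some open set, and has a strange attractor whenever $\omega_{1}/\omega_{2}$ is rational.
\end{thm}

\begin{thm}[Robustness]\label{thm:robust}
Let $\delta$, $\lambda$, $f$ be given by Theorem~\ref{thm:one} or Theorem~\ref{thm:two}. Then there exists $\ep_{0}>0$ with the following property. If $\delta$ and $\lambda$ are changed by less than $\ep_{0}$, and $f$ is replaced by $f+\widetilde f$, where $\widetilde f:[0,+\infty)\to H$ is continuous and $\sup_{t}|\widetilde f(t)|<\ep_{0}$, then the equation is still chaotic in some open set. If $f$ and $\widetilde f$ have a common period, it still has a strange attractor.
\end{thm}

The next statement should be compared with the three regimes of~\cite{GGH}, which are periodic when the force is periodic.

\begin{cor}\label{cor}
In all the cases above, no solution starting in $\UU$ is Lyapunov stable, and there is no countable family of solutions such that every solution is asymptotic to one of them. When there is a strange attractor, the data in $\UU$ whose solution is asymptotically periodic or almost periodic in $\HH$ form a negligible set.
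\end{cor}

\begin{rmk}
In Theorem~\ref{thm:one} we find suitable parameters for every large odd integer $N$. To leading order as $\delta\to0$, they are
\[
\omega\approx N^{2}-\tfrac12+\tfrac74(\lambda-1),\qquad B\approx\tfrac32\sqrt{\pi}\,(\lambda-1)^{3/2}N^{2}.
\]
If the force comes from shaking the supports, their displacement $B/\omega^{2}$ is therefore arbitrarily small. In Theorem~\ref{thm:two} the ratio $B_{2}/B_{1}$ can be taken arbitrarily small.
\end{rmk}

\begin{rmk}
The interval $\mathcal{I}$ is not explicit. We do not prove that $\mathcal{K}$ is transitive or that it carries an SRB measure, and we do not know whether one frequency suffices for every $\delta$ and $\lambda$.
\end{rmk}

\section{Proof of main results}\label{sec:main}

\subsection{Auxiliary results}

We regard (\ref{eqn:model}) as a system $z'=\FF(z)$ for $z=(X,X',Z,Z')\in\re^{4}$, with local flow $\varphi_{t}$. It commutes with $\Sym(X,X',Z,Z'):=(-X,-X',Z,Z')$. We write
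\[
a=\gamma(1+\gamma),\qquad c=\nu(1-\nu),\qquad \gamma,\nu\in(0,1/2).
\]
The eigenvalues at the origin $O$ are then $\gamma>-\nu>\nu-1>-1-\gamma$. The first two have eigenvectors $e_{u}:=(1,\gamma,0,0)$ and $e_{c}:=(0,0,1,-\nu)$, and we set $\ee:=e_{u}\wedge e_{c}$. The \emph{separatrix} is the solution with $z(t)=e^{\gamma t}e_{u}+O(e^{2\gamma t})$ as $t\to-\infty$.

Assume that $\nu=\gamma$ and that the separatrix is homoclinic to $O$. The linearized flow along it acts on bivectors, and exactly one bivector solution $\Omega(t)$ tends to $\ee$ as $t\to-\infty$ (see section~\ref{sec:saddle}). As in~\cite{TT,OT}, the \emph{separatrix value} $\kappa$ is defined by
\[
\lim_{t\to+\infty}\Omega(t)=\kappa\,\ee.
\]

The first proposition verifies the hypotheses of Shilnikov's criterion along the family
\begin{equation}
\nu=\gamma,\qquad q=\frac{c}{h},\qquad h:=a+\frac14+\mu,\qquad \mu\geq0.
\label{eqn:family}
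\end{equation}

\begin{prop}[Homoclinic butterfly]\label{prop:loop}
There exist $\mu>0$ and $\gamma_{*}\in(0,1/2)$ such that, in the family (\ref{eqn:family}),
\begin{enumerate}
\item[(1)] for $\gamma=\gamma_{*}$ the separatrix is homoclinic to $O$, and $0<|\kappa|<1$;
\item[(2)] there are values of $\gamma$ arbitrarily close to $\gamma_{*}$ for which the separatrix comes back on either prescribed side of the local stable manifold of $O$.
\end{enumerate}
\end{prop}

The second one turns the butterfly into an attractor. The rate $1/2$ in its statement matters because, in the time scale of (\ref{eqn:model}), it is the decay rate of all the other modes of the beam.

\begin{prop}[Attractor of the model system]\label{prop:lorenz}
There exist $\gamma,\nu\in(0,1/2)$ and $q\in(0,1/3)$ for which (\ref{eqn:model}) has a nonempty compact invariant set $\Lambda$ that attracts a neighborhood of itself uniformly. Over $\Lambda$ there is a continuous invariant splitting $\re^{4}=E^{s}\oplus E^{c}$ into two planes such that, for some $C,\rho>0$ and all $t\geq0$,
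\begin{equation}
\|D\varphi_{t}|_{E^{s}}\|\leq Ce^{-t/2},\quad
\|(D\varphi_{t}|_{E^{c}})^{-1}\|\leq Ce^{(1/2-\rho)t},\quad
|\det D\varphi_{t}|_{E^{c}}|\geq C^{-1}e^{\rho t}.
\label{eqn:rates}
\end{equation}
\end{prop}

These values of $a$, $c$, $q$ are kept fixed in the next two statements. Let $\YY$ be a real Hilbert space with open unit ball $\ball$, and let $\VV'\subseteq\re^{4}$ be open. We call $\Psi:\VV'\times\ball\to\re^{4}\times\YY$ a \emph{$(\tau,\eta)$-map} if it is within $\eta$, in the $C^{1}$ norm, of
\begin{equation}
(z,y)\mapsto(\varphi_{\tau}(z),e^{-\tau/2}Ry)
\label{eqn:product}
\end{equation}
for some linear isometry $R$ of $\YY$.

\begin{prop}[Persistence in a Hilbert space]\label{prop:persist}
There exist bounded open neighborhoods $\VV\subseteq\VV'$ of $\Lambda$, with closures in its basin, and positive constants $\tau_{0}$, $\eta$, $r$, $C$ with the following property. Let $\YY$ be any real Hilbert space, let $\tau\in[\tau_{0},\tau_{0}+1]$, let $\Psi_{1},\Psi_{2},\ldots$ be $(\tau,\eta)$-maps, and set $\Psi^{n}:=\Psi_{n}\circ\dots\circ\Psi_{1}$. Then
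\begin{enumerate}
\item[(1)] each $\Psi_{n}$ maps $\VV\times\ball$ into a closed subset of $\VV\times\ball$;
\item[(2)] at every point of $\VV\times\ball$, the restriction of $D\Psi^{n}$ to $\re^{4}\times\{0\}$ has norm at least $2^{n/2}$;
\item[(3)] if a Borel set $\mathcal{D}\subseteq\VV\times\{y\}$, with $y\in\ball$, satisfies $\operatorname{diam}\Psi^{k}(\mathcal{D})\leq r$ for $0\leq k\leq n$, then its four-dimensional measure is at most $C2^{-n}$.
\end{enumerate}
\end{prop}

The last proposition finds such maps in the beam. We work in the larger space $\HH_{w}:=D(A^{1/2})\times D(A^{-1/2})$, where (\ref{eqn:beam}) is locally well posed (see (\ref{eqn:psi}) below).

\begin{prop}[Reduction of the beam equation]\label{prop:reduction}
There exist a nonempty open interval $\mathcal{I}\subseteq(1,6/5)$ and $\delta_{0}>0$ for which the following holds in each of these two cases:
\begin{itemize}
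\item[(I)] $\lambda\in\mathcal{I}$, $\delta\in(0,\delta_{0})$, and $f=B_{1}\cos\omega_{1}t$;
\item[(II)] $\lambda\in\re$, $\delta>0$, and $f=B_{1}\cos\omega_{1}t+B_{2}\cos\omega_{2}t$.
\end{itemize}
One can choose positive amplitudes and frequencies, a real Hilbert space $\YY$, and affine isomorphisms $L_{t}:\HH_{w}\to\re^{4}\times\YY$ in such a way that
\begin{enumerate}
\item[(1)] the linear parts of $L_{t}$ and $L_{t}^{-1}$ are bounded uniformly in $t$, and the linear part of $L_{0}^{-1}$ maps $\re^{4}\times\{0\}$ onto a subspace $\HH_{0}$ of $\HH$;
\item[(2)] for all $t\geq0$ and $\tau\in[\tau_{0},\tau_{0}+1]$, the evolution from time $t$ to time $t+\tau/\delta$, read in the coordinates $L_{t}$ and $L_{t+\tau/\delta}$, is a $(\tau,\eta)$-map.
\end{enumerate}
The conclusion persists under small changes of $\delta$, $\lambda$, $B_{i}$, $\omega_{i}$, and under the addition of a uniformly small continuous force $\widetilde f$. If $f$ and $\widetilde f$ have a common period, then $L_{t}$ can be chosen so that a multiple of it is a period of $L_{t}$.
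\end{prop}

\subsection{Proof of Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:robust}}

It is enough to show that the conclusion of Proposition~\ref{prop:reduction} implies the properties in Definition~\ref{defn:chaos}. Fix $\tau\in[\tau_{0},\tau_{0}+1]$ and set $t_{n}:=n\tau/\delta$. In the periodic case we choose $\tau$ so that some $T:=t_{n_{0}}$ is a period of both the force and $L_{t}$. Let $\Psi_{n}$ represent the evolution from $t_{n-1}$ to $t_{n}$, and set
\[
\UU:=\{U\in\HH:L_{0}U\in\VV\times\ball\},\qquad \chi:=\frac{\delta\log2}{2\tau}.
\]
The set $\UU$ is open and nonempty because $\HH$ is continuously and densely embedded in $\HH_{w}$.

\step{Lyapunov exponent}

By Proposition~\ref{prop:persist}(2), the norm of $D\Phi_{t_{n}}(U):\HH_{0}\to\HH_{w}$ is at least a constant times $2^{n/2}=e^{\chi t_{n}}$. The solution is bounded in $\HH_{w}$, so the linearized evolution from any $t\in[t_{n-1},t_{n}]$ to $t_{n}$ is uniformly bounded in $\HH_{w}$. The lower bound therefore extends to all times. Since the norm of $\HH$ is stronger, property~(1) follows.

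\step{Sensitive dependence}

Choose $r_{0}$ so that every $L_{t}$ maps sets of diameter $2r_{0}$ in $\HH$ to sets of diameter at most $r$. Given $V$, the exceptional data are contained in the union of the sets
\[
\mathcal{N}_{j}:=\{U\in\UU:\|\Phi_{t_{n}}(U)-\Phi_{t_{n}}(V)\|\leq r_{0}\text{ for all }n\geq j\}.
\]
Each $\mathcal{N}_{j}$ is closed in $\UU$, hence a countable union of closed sets. Its intersection with a translate of $\HH_{0}$ splits into countably many Borel pieces so small that their images under $\Psi^{k}L_{0}$ have diameter at most $r$ for $k\leq j$. The same bound then holds for every $k$. By Proposition~\ref{prop:persist}(3) each piece has measure zero, and this proves property~(2).

\step{Attraction}

In the periodic case $\Phi_{T}(\UU)$ lies in a closed subset of $\UU$, by Proposition~\ref{prop:persist}(1). Let $\mathcal{K}$ be the $\omega$-limit set of $\mathcal{B}\cap\UU$ under $\Phi_{T}$. By Lemma~\ref{lemma:diss} it is nonempty, compact and invariant, it is contained in $\UU$, and it attracts $\mathcal{B}\cap\UU$. Every bounded subset of $\UU$ is eventually mapped into $\mathcal{B}\cap\UU$, and so property~(3) holds.

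\step{Entropy}

We use a volume argument of the kind found in~\cite{CCE}. Choose $r_{1}>0$ so that subsets of $\UU$ of diameter at most $r_{1}$ have images of diameter at most $r$ under $\Psi^{i}L_{0}$ for $0\leq i\leq n_{0}$.

Suppose that the $\omega$-limit set $K$ of some $U\in\UU$ has entropy less than $n_{0}\log2=2\chi T$. Then, for some $k$, the set $K$ is covered by $\mathsf{n}<2^{kn_{0}}$ open subsets of $\UU$ whose images under $\Phi_{T}^{i}$ have diameter at most $r_{1}$ for $0\leq i<k$. By compactness, their union contains a neighborhood $\mathcal{G}$ of $K$ which is a finite union of closed balls from a fixed countable family. Hence, for some $j_{0}$, the point $U$ belongs to
\begin{equation}
\{U'\in\UU:\Phi_{T}^{jk}(U')\in\mathcal{G}\text{ for all }j\geq j_{0}\}.
\label{eqn:low}
\end{equation}

Only countably many sets (\ref{eqn:low}) arise in this way, and each is closed in $\UU$. Intersect one of them with a translate of $\HH_{0}$, and split it as before into pieces that remain small up to time $j_{0}kT$. Subdivide a piece according to which of the $\mathsf{n}$ open sets is visited at each of the next $j$ multiples of $kT$. By Proposition~\ref{prop:persist}(3), the measure of the piece is at most $C\,\mathsf{n}^{j}2^{-jkn_{0}}$, which tends to zero as $j\to+\infty$. This proves property~(4).\qed

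\subsection{Proof of Corollary~\ref{cor}}

The first two assertions follow from property~(2) and Baire's theorem. If a solution is asymptotic to an almost periodic function $W(t)$, then $\Phi_{T}$ on its $\omega$-limit set is a factor of the shift on the hull of the sequence $W(jT)$. This shift is an isometry of a compact space, so its entropy is zero. The last assertion now follows from property~(4).\qed

\section{Proof of auxiliary results}\label{sec:aux}

\subsection{Bivectors near the saddle}\label{sec:saddle}

The action of $D\FF(O)$ on $\wedge^{2}\re^{4}$ is diagonalizable. Its largest eigenvalue $\gamma-\nu$ is simple, with eigenvector $\ee$, and the next one is smaller by $1-2\nu$. Let $\mathsf{P}$ be the spectral projection onto $\ee$. Since $O$ is hyperbolic, an orbit that stays in a small ball about $O$ during $[0,T]$ satisfies $\int_{0}^{T}|z|\,dt\leq C(|z(0)|+|z(T)|)$. Gronwall's lemma then gives
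\begin{equation}
\left\|e^{-(\gamma-\nu)T}\wedge^{2}\!D\varphi_{T}(z(0))-\mathsf{P}\right\|\leq C\left(|z(0)|+|z(T)|+e^{-(1-2\nu)T}\right),
\label{eqn:passage}
\end{equation}
locally uniformly in the parameters.

We also use Levinson's theorem in the following form. If the matrix of a linear system tends exponentially fast to a matrix with simple real eigenvalues, then there is a basis of solutions asymptotic to the eigensolutions of the limit system.

In particular, for $\nu=\gamma$ the linearized equation along the separatrix has a solution $v(t)$ with $e^{\gamma t}v(t)\to e_{c}$ as $t\to-\infty$, and
\begin{equation}
\Omega=\gamma^{-1}z'\wedge v
\label{eqn:Omega}
\end{equation}
tends to $\ee$. By (\ref{eqn:passage}), $\Omega(t)$ is also the limit as $s\to-\infty$ of any family of bivector solutions whose values at time $s$ tend to $\ee$. In particular it is unique. If the separatrix is homoclinic, (\ref{eqn:passage}) shows that every bivector solution tends to a multiple of $\ee$ as $t\to+\infty$.

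\subsection{Proof of Proposition~\ref{prop:loop}}

We work in the family (\ref{eqn:family}) with $\mu\in[0,1]$. Let $I=(-\infty,t_{*})$ be the maximal interval on which the separatrix satisfies $X>0$ and $Z<h$.

\step{Basic bounds}

The functions $W:=Z'+(1-\gamma)Z$ and $Y:=X'/X$ satisfy
\begin{equation}
W'+\gamma W=qZ^{2}+X^{2},\qquad Y'=a-Z-Y-Y^{2}.
\label{eqn:WY}
\end{equation}
Hence $e^{\gamma t}W$ is positive and increasing, and $Z>0$. Since $a-Y-Y^{2}=(\gamma-Y)(1+\gamma+Y)$, it follows that $Y\leq\gamma$ in $I$. Thus $X(s)\geq e^{-\gamma(t-s)}X(t)$ for $s\leq t$ in $I$, and two integrations give
\begin{equation}
X^{2}\leq3aZ\leq3ah\qquad\text{in }I.
\label{eqn:bound}
\end{equation}
By (\ref{eqn:model}), also $X'$ and $Z'$ are bounded in $I$, uniformly in the parameters. We record the identity
\begin{equation}
(e^{t/2}X)''=(h-\mu-Z)\,e^{t/2}X.
\label{eqn:convex}
\end{equation}

\step{Equilibria}

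The equilibria with $X\geq0$ are $O$, the point $P_{1}$ with $(X,Z)=(0,h)$, and the point $P_{2}$ with $Z=a$ and $X^{2}=ca(1-a/h)$. We need one fact about each of them.
\begin{itemize}
\item[(a)] If the separatrix tends to $O$, then by Levinson's theorem $e^{(1+\gamma)t}X$ has a nonzero limit and $X'=O(e^{-(1+\gamma)t})$. This cannot happen if $\mu=0$ and $Z\leq h$ everywhere, because $e^{t/2}X$ is then increasing by (\ref{eqn:convex}).

\item[(b)] If $\mu>0$, no solution with $X>0$ tends to $P_{1}$, because (\ref{eqn:convex}) would be oscillatory. If $\mu=0$, the eigenvalues at $P_{1}$ are $-1/2$ (twice) and the roots of $s^{2}+s=c$. The positive root is less than $1/4$, so the sum of any two eigenvalues is less than $-1/4$.

\item[(c)] There exist a neighborhood of $P_{2}$ and a time $T_{0}$, locally uniform in the parameters, such that $X'$ changes sign whenever a nonconstant solution stays in this neighborhood for a time $T_{0}$.
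\end{itemize}
To prove (c), note that the eigenvalues $s$ at $P_{2}$ are determined by
\[
w^{2}+c(1-2a/h)w+2ca(1-a/h)=0,\qquad w=s^{2}+s.
\]
Since $1/4\leq1-a/h<1$, the discriminant is at most $c^{2}-2ca<0$, and no eigenvalue is real. If (c) failed, the normalized derivatives $z'$ of a sequence of solutions would converge to a nonzero solution of the linearized system whose first component does not change sign on $[0,+\infty)$. In the absence of real eigenvalues this component vanishes identically. Then so does the whole solution, which is absurd.

\step{The linearized equation is a cyclic system}

Let $(\xi,\zeta)$ solve
\[
\xi''+\xi'=(a-Z)\xi-X\zeta,\qquad \zeta''+\zeta'+(c-2qZ)\zeta=2X\xi.
\]
Let $G$ be the solution of $G''+G'+(c-2qZ)G=0$ with $e^{\gamma t}(G,G')\to(1,-\gamma)$ as $t\to-\infty$. It is positive, because $(e^{t/2}G)''=(\frac14-c+2qZ)e^{t/2}G$. In $I$ we use the coordinates
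\[
y_{1}:=\xi/X,\quad y_{2}:=e^{t}(G\zeta'-G'\zeta),\quad y_{3}:=\zeta/G,\quad y_{4}:=e^{t}(X'\xi-X\xi').
\]
They satisfy
\begin{equation}
y_{1}'=-k_{4}y_{4},\qquad y_{2}'=k_{1}y_{1},\qquad y_{3}'=k_{2}y_{2},\qquad y_{4}'=k_{3}y_{3},
\label{eqn:cyclic}
\end{equation}
with the positive coefficients $k_{1}=2k_{3}=2e^{t}GX^{2}$, $k_{2}=e^{-t}G^{-2}$ and $k_{4}=e^{-t}X^{-2}$.

For $(\xi,\zeta)=(X',Z')$ we have $y\to(\gamma,0,0,0)$ as $t\to-\infty$, so all four components are initially positive. Starting from this sign pattern, at each stage only one component moves towards zero. Hence the components vanish one at a time, with simple zeros, in the cyclic order $y_{1},y_{2},y_{3},y_{4},y_{1},\ldots$ In particular, \emph{the zeros of $X'$ and $Z'$ in $I$ are simple and they alternate, beginning with a zero of $X'$.}

\step{Three types of separatrix}

We call the separatrix
\begin{itemize}
\item \emph{returning} if $X'$ has at least two zeros in $I$;
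\item \emph{escaping} if it is not returning and $t_{*}<+\infty$;
\item \emph{trapped} if it is not returning and $t_{*}=+\infty$.
\end{itemize}

The first two conditions are open in $(\gamma,\mu)$. Indeed, $X'>0$ near $-\infty$ locally uniformly in the parameters, so only a compact time interval matters. For the first condition, openness follows from the simplicity of the zeros. For the second there are two possibilities. If $X(t_{*})=0$, then $X'(t_{*})<0$, and the picture persists. Otherwise $Z(t_{*})=h$, and $Z'(t_{*})>0$ because $Z'(t_{*})=0$ would give $Z''(t_{*})=X(t_{*})^{2}>0$. As $Z'$ changes sign at most once, it is positive up to $t_{*}$. This persists, and it excludes a second zero of $X'$.

A trapped separatrix is bounded, and $X$ and $Z$ are eventually monotone, so it tends to an equilibrium. By (a), (b) and (c), the limit is $O$ if $\mu>0$, and it is $P_{1}$ if $\mu=0$.

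\step{The separatrix is returning when $\mu=0$ and $\gamma$ is small}

Assume the contrary. By (\ref{eqn:convex}), $X$ cannot vanish while $Z\leq h$. Hence $Z$ increases up to $h$, in finite or infinite time. From $Z''+Z'\leq X^{2}\leq3ah$ we get $Z'\leq3ah$. Thus $Z$ spends a time at least $1/(12a)$ in each of the intervals $[h/4,h/2]$ and $[h/2,3h/4]$.

Let $a\leq1/64$. When $Z\geq h/4\geq1/16$ and $Y\geq-1/32$, (\ref{eqn:WY}) gives $Y'\leq-1/64$. After a bounded time we therefore have $Y\leq-1/32$, and this inequality persists. It follows that $X^{2}\leq Ce^{-1/(192a)}$ while $Z$ is in the second interval. There, for small $\gamma$,
\[
Z''+Z'=-cZ(1-Z/h)+X^{2}\leq-ch/8.
\]
Since $Z'\leq3ah$ and $a/c\to1$ as $\gamma\to0$, this makes $Z'$ vanish within a bounded time. For small $\gamma$ we have a contradiction.

\step{The separatrix is escaping when $\mu=0$ and $\gamma$ is close to $1/2$}

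The separatrix depends continuously on $\gamma$ up to $\gamma=1/2$, where $a=3/4$, $c=q=1/4$ and $h=1$. By the openness argument above, it suffices to show that for this value $Z$ reaches $1$, with $Z'>0$ up to and including that time.

Shift time so that $X\sim\frac32s^{1/2}$, where $s:=e^{t}$. As long as $Z\leq1$ we have $0<X\leq\frac32s^{1/2}$. Hence $Z''+Z'\leq\frac94s$, and so $Z\leq\frac98s$. It follows that $X''+X'-\frac34X\geq-\frac{27}{16}s^{3/2}$, and therefore $X\geq\frac32s^{1/2}(1-\frac38s)$. For $s\leq2$ this gives
\[
X^{2}\geq\tfrac94s-\tfrac{27}{16}s^{2}+\tfrac{81}{256}s^{3}.
\]
Integrating $W'+\frac12W\geq X^{2}$ and $Z'+\frac12Z=W$, we obtain
\[
W\geq s\left(\tfrac32-\tfrac{27}{40}s+\tfrac{81}{896}s^{2}\right),\qquad
Z\geq s-\tfrac{27}{100}s^{2}+\tfrac{81}{3136}s^{3}.
\]
The factor in parentheses decreases on $[0,2]$. It exceeds $9/16$ at $s=1$ and $1/2$ at $s=2$. Thus $W>\frac12\min\{\frac98s,1\}\geq\frac12Z$, which means that $Z'>0$. The lower bound for $Z$ exceeds $1$ at $s=2$, so $Z$ reaches $1$ earlier.

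\step{Homoclinic orbits that split in both directions}

By the last three steps, there exist $0<\gamma_{0}<\gamma_{1}<1/2$ such that, for all small $\mu>0$, the separatrix is returning at $\gamma_{0}$ and escaping at $\gamma_{1}$. For such $\mu$, the values $\gamma\in[\gamma_{0},\gamma_{1}]$ at which it is trapped, hence homoclinic, form a nonempty compact set $\mathcal{Z}$.

For $\gamma$ near a point of $\mathcal{Z}$, the separatrix comes back with $X>0>X'$ to a small ball about $O$, in which $Z<a$. Its position relative to the local stable manifold is measured by an analytic function $x^{u}(\gamma)$, positive on the side of $e_{u}$. If $X'$ or $X$ vanishes in the ball, then $|X|$ increases until the orbit leaves it. Conversely, one of them must vanish before the orbit can leave along $\pm e_{u}$. Hence the separatrix is returning, escaping or trapped according as $x^{u}$ is positive, negative or zero.

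By analyticity, the set of accumulation points of $\mathcal{Z}$ is open and closed in $[\gamma_{0},\gamma_{1}]$, so it is empty. Therefore $\mathcal{Z}$ is finite, and one of its points $\gamma_{*}(\mu)$ has returning separatrices on one side and escaping ones on the other. This gives statement~(2) for every small $\mu>0$.

\step{The separatrix value is not zero}

Let $p_{ij}$ be the components of a bivector solution in the coordinates $y$. By (\ref{eqn:cyclic}),
\begin{gather*}
p_{12}'=k_{4}p_{24},\qquad p_{13}'=k_{2}p_{12}+k_{4}p_{34},\qquad p_{14}'=k_{3}p_{13},\\
p_{23}'=k_{1}p_{13},\qquad p_{24}'=k_{1}p_{14}+k_{3}p_{23},\qquad p_{34}'=k_{2}p_{24}.
\end{gather*}
All the coefficients are positive. The bivector that at time $s$ has $p_{13}=1$, and all other components zero, is $(X,X',0,0)\wedge(0,0,G,G')$. It tends to $\ee$ as $s\to-\infty$. By section~\ref{sec:saddle}, the six components of $\Omega$ are therefore nonnegative, with $p_{13}\geq1$. In particular, $p_{14}$ is positive and increasing.

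As $t\to+\infty$, the vector $e^{\gamma t}z'$ tends to a multiple of $e_{c}$. This multiple is not zero, because $e^{\gamma t}W$ is positive and increasing. Assume that $\kappa=0$. Then the solution $v$ in (\ref{eqn:Omega}) has no growing component, and $v=O(e^{-\gamma t})$. For both $v$ and $z'$, fact~(a) now gives
\[
y_{4}\to0,\qquad y_{4}'=e^{t}X^{2}\zeta=O(e^{-(1+3\gamma)t}),\qquad y_{1}'=-e^{-t}X^{-2}y_{4}=O(e^{-\gamma t}).
\]
Thus $y_{1}$ is bounded and $y_{4}\to0$ for both solutions. Hence $p_{14}\to0$, a contradiction.

\step{The separatrix value is small}

Take $\mu_{n}\to0^{+}$ such that $\gamma_{*}(\mu_{n})$ converges, and consider the corresponding homoclinic orbits. Fix small balls about the three equilibria of the limit system, and divide the time axis into unit intervals.

By compactness, there is $c_{0}>0$ such that, for large $n$, we have $\int(|X'|+|Z'|)\,dt\geq c_{0}$ on every unit interval on which the orbit is not contained in one of the balls. On the other hand, $X$ and $Z$ are uniformly bounded and have a single critical point. The number of such intervals is therefore bounded independently of $n$. The remaining intervals form a bounded number of blocks, each spent in one ball. By (c), the blocks near $P_{2}$ have bounded length.

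Across a block near $O$, bivectors grow at most by a constant factor, because of (\ref{eqn:passage}). Across a block of length $T$ near $P_{1}$, they are multiplied by at most $Ce^{-T/5}$, because of (b). If $T_{n}$ is the total length of the blocks near $P_{1}$, we conclude that
\[
|\kappa_{n}|\leq Ce^{-T_{n}/5}.
\]

If $T_{n}$ had a bounded subsequence, the separatrix of the limit system would be bounded, would satisfy $Z\leq h$, and would spend a finite time outside a small closed ball about $O$. It would then tend to $O$, which (a) forbids when $\mu=0$. Hence $T_{n}\to+\infty$, and $0<|\kappa_{n}|<1$ for large $n$.\qed

\subsection{Proof of Proposition~\ref{prop:lorenz}}

We follow the scheme of~\cite[section~2]{OT}. We give the details because we need the rates (\ref{eqn:rates}), and because our family is not known to split the loop with nonzero speed.

Let $\mu$ and $\gamma_{*}$ be as in Proposition~\ref{prop:loop}. We let $(\gamma,\nu)$ vary near $(\gamma_{*},\gamma_{*})$, with
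\[
q=\frac{\gamma(1-\gamma)}{(\gamma+1/2)^{2}+\mu}.
\]
Since $(\gamma+\frac12)^{2}-3\gamma(1-\gamma)=(2\gamma-\frac12)^{2}$, we have $q<1/3$.

\step{The return map}

Let $z_{0}:=z(0)$ be a point of the homoclinic orbit, and let $\Sigma$ be a small three-dimensional section through $z_{0}$. By (\ref{eqn:Omega}) we can write $\Omega(0)=\FF(z_{0})\wedge v_{0}$, with $v_{0}$ tangent to $\Sigma$. Define a linear form $\ell$ on bivectors by
\[
\lim_{t\to+\infty}\wedge^{2}D\varphi_{t}(z_{0})\,\Xi=\ell(\Xi)\,\ee.
\]
Then $\ell(\FF(z_{0})\wedge v)$ vanishes when $v$ is tangent to the stable manifold, and it equals $\kappa\neq0$ when $v=v_{0}$. We can thus choose coordinates $(x,y)\in\re\times\re^{2}$ on $\Sigma$, depending smoothly on the parameters, such that
\begin{itemize}
\item the stable manifold is $\{x=0\}$, and orbits with $x>0$ leave $O$ along $+e_{u}$;
\item $\partial_{x}$ is parallel to $v_{0}$ at $z_{0}$ for the unperturbed parameters;
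\item the separatrix first meets $\Sigma$ at a point $(x^{u},0)$.
\end{itemize}

The orbit of a point $z=(x,y)$ near $z_{0}$ reaches $\Sigma$ if $x>0$, and $\Sym\Sigma$ if $x<0$, after a time $T=\gamma^{-1}\log(1/|x|)+O(1)$. Let $\Pi(z)$ be the point of arrival and let $D(z):=D\varphi_{T}(z)$, both composed with $\Sym$ when $x<0$. The map $\Pi$ extends continuously to $\{x=0\}$, with value $(x^{u},0)$.

In what follows, $o(1)$ refers to the limit in which $z\to z_{0}$ and $(\gamma,\nu)\to(\gamma_{*},\gamma_{*})$. Set $\vartheta:=1-\nu/\gamma$, so that $e^{(\gamma-\nu)T}=|x|^{-\vartheta}(1+o(1))$. We claim that
\begin{equation}
\wedge^{2}D(z)\,\Xi=|x|^{-\vartheta}\left(\sgn(x)\,\ell(\Xi)\,\Omega(0)+o(1)|\Xi|\right).
\label{eqn:wedge}
\end{equation}
To see this, fix a large $T_{1}$. On $[0,T_{1}]$ and on $[T-T_{1},T]$ the orbit converges to arcs of the homoclinic orbit or of its mirror image. On $[T_{1},T-T_{1}]$ we apply (\ref{eqn:passage}), whose right-hand side is small when $T_{1}$ is large. Letting $T_{1}\to+\infty$, and noting that $\Sym$ maps $\ee$ to $-\ee$, we obtain (\ref{eqn:wedge}).

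For $v$ tangent to $\Sigma$ we have $\FF(\Pi z)\wedge D\Pi(z)v=\wedge^{2}D(z)(\FF(z)\wedge v)$. Hence
\[
D\Pi(z)=|x|^{-\vartheta}\left(\kappa\sgn(x)\,\partial_{x}\otimes dx+o(1)\right),
\]
and integration in $x$ gives
\begin{equation}
\Pi(x,y)=(x^{u},0)+|x|^{1-\vartheta}\left((\kappa,0)+o(1)\right).
\label{eqn:return}
\end{equation}

\step{Choice of parameters}

By Proposition~\ref{prop:loop}, the function $\kappa x^{u}$ takes both signs on the diagonal $\nu=\gamma$, in every disc centered at $(\gamma_{*},\gamma_{*})$. In the half-disc $\nu<\gamma$ choose one point where $\kappa x^{u}<0$ and one where $\kappa x^{u}>0$. Since $|\kappa|<1$, we can take the first so close to the diagonal that $|\kappa||x^{u}|^{-\vartheta}<1$. Along the segment joining the two points, this quantity tends to $+\infty$ as we approach the first zero of $x^{u}$. So there are parameters arbitrarily close to $(\gamma_{*},\gamma_{*})$ with
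\[
\nu<\gamma,\qquad \kappa x^{u}<0,\qquad |\kappa||x^{u}|^{-\vartheta}=3/2.
\]

\step{A trapping region}

Set $s:=|x^{u}|$ and $Q:=\{|x|\leq\frac65s,\ |y|\leq s\}$. On $Q\setminus\{x=0\}$ we have
\begin{equation}
|\kappa||x|^{1-\vartheta}\leq\tfrac95s,\qquad |\kappa||x|^{-\vartheta}\geq\tfrac32+o(1).
\label{eqn:onQ}
\end{equation}
By (\ref{eqn:return}), on $\Pi(Q)$ we have $|x|\leq(1+o(1))s$ and $|y|=o(1)s$. Hence $\Pi(Q)$ lies in the interior of $Q$.

Let $\mathcal{W}$ be the union of the orbits, for $t>0$, of the interiors of $Q$ and $\Sym Q$ and of a very small open ball about $O$. This set is open and forward invariant. It lies in an arbitrarily small neighborhood of the butterfly formed by $O$ and the two homoclinic orbits. The orbit of any point of $\overline{\mathcal{W}}$ either tends to $O$ or crosses the interior of $Q\cup\Sym Q$, so it enters $\mathcal{W}$. By compactness, $\varphi_{t}(\overline{\mathcal{W}})\subseteq\mathcal{W}$ for large $t$. Therefore $\Lambda:=\bigcap_{t\geq0}\varphi_{t}(\overline{\mathcal{W}})$ attracts its neighborhood $\mathcal{W}$ uniformly.

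\step{The splitting}

Consider first the unperturbed butterfly. At $O$, let $E^{c}$ be spanned by $e_{u}$ and $e_{c}$, and let $E^{s}$ be spanned by the other two eigenvectors. Along the homoclinic orbit, let $E^{c}$ be the plane of $\Omega$, and let $E^{s}$ consist of the linearized solutions that are $o(e^{-t/2})$ as $t\to+\infty$. Extend both by symmetry.

Since $\kappa\neq0$, the plane $E^{c}$ tends to $E^{c}(O)$ at both ends. The plane $E^{s}$ tends to $E^{s}(O)$ as $t\to+\infty$, so it is transversal to $E^{c}$. By Levinson's theorem it then tends to $E^{s}(O)$ also as $t\to-\infty$. The splitting is thus continuous on the butterfly. The orbits of the butterfly spend a bounded time outside any neighborhood of $O$, so the growth rates are those at $O$. They are at least $-\gamma_{*}>-1/2$ on $E^{c}$, and at most $\gamma_{*}-1<-1/2$ on $E^{s}$.

Such a splitting is characterized by invariant cones. It therefore persists on invariant sets close to the butterfly, for nearby parameters, with nearby planes and rates. This yields the splitting over $\Lambda$ and the first two estimates in (\ref{eqn:rates}).

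\step{Expansion of areas}

The function $\log|\det D\varphi_{t}|_{E^{c}}|$ is the time integral of a continuous function on $\Lambda$. For the third estimate in (\ref{eqn:rates}) it suffices that this function have positive mean with respect to every ergodic measure on $\Lambda$. Indeed, otherwise a limit of orbit averages would be an invariant measure with nonpositive mean.

For the Dirac mass at $O$ the mean is $\gamma-\nu>0$. For any other ergodic measure, a typical orbit crosses $Q\cup\Sym Q$ with positive frequency. On $\Lambda\cap Q$ the plane $E^{c}$ is close to that of $\Omega(0)$. By (\ref{eqn:wedge}) and (\ref{eqn:onQ}), areas in $E^{c}$ are then multiplied by at least $5/4$ between consecutive crossings. So the mean is again positive.\qed

\subsection{Proof of Proposition~\ref{prop:persist}}

\step{Cones}

For $z\in\Lambda$, let $\pi_{z}$ be the projection of $\re^{4}\times\YY$ onto $E^{c}(z)\times\{0\}$ along $E^{s}(z)\times\YY$. Extend the two fields of planes continuously to a neighborhood of $\Lambda$. For $p=(z,y)$ set $\pi_{p}:=\pi_{z}$ and
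\[
\mathcal{C}_{p}^{b}:=\{v:|v-\pi_{p}v|\leq b|\pi_{p}v|\}.
\]
On planes contained in $\mathcal{C}_{p}^{2}$, the projection $\pi_{p}$ distorts lengths and areas by bounded factors.

Let $D_{z}$ be the derivative of the map (\ref{eqn:product}) at $(z,y)$. By (\ref{eqn:rates}) there is $\tau_{0}$ such that, for $\tau\geq\tau_{0}$ and $z\in\Lambda$, the operator $D_{z}$ maps the cone with $b=2$ into the cone with $b=1/2$, is bounded below on the former, and multiplies the area of each of its planes by at least $4$.

By compactness of $\Lambda\times[\tau_{0},\tau_{0}+1]$, there is $\eta_{0}>0$, independent of $\YY$ and $R$, with the following property.
\begin{itemize}
\item[$(*)$] Let $z\in\Lambda$, let the $\re^{4}$-components of $p$ and $p'$ be within $\eta_{0}$ of $z$ and $\varphi_{\tau}(z)$ respectively, and let $\|D-D_{z}\|\leq\eta_{0}$. Then $D$ maps $\mathcal{C}_{p}^{1}\setminus\{0\}$ into $\mathcal{C}_{p'}^{1}\setminus\{0\}$, and it at least doubles the area of every plane in $\mathcal{C}_{p}^{1}$.
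\end{itemize}

\step{Choice of the neighborhoods}

Being asymptotically stable, $\Lambda$ has arbitrarily small open neighborhoods $\VV$ with $\varphi_{t}(\overline{\VV})\subseteq\VV$ for all $t>0$. Let $\VV'$ be the $2r$-neighborhood of $\VV$. Take $\VV$, then $r$, then $\eta$ small enough. Then statement~(1) holds. Moreover, $(*)$ applies to any $p\in\VV\times\ball$, to $p'=\Psi_{n}(p)$, and to any average $D$ of the values of $D\Psi_{n}$ at points within distance $r$ of $p$. Applying $(*)$ repeatedly to the range of $\pi_{p}$, we see that $D\Psi^{n}(p)$ multiplies its area by at least $2^{n}$. This proves statement~(2).

\step{Measure estimate}

Fix $p\in\mathcal{D}$ and set $p_{k}:=\Psi^{k}(p)$. Let $\mathcal{D}'$ be the intersection of $\mathcal{D}$ with a plane parallel to the range of $\pi_{p}$. By $(*)$ and the mean value formula, the images under $\Psi^{k}$ of two distinct points of $\mathcal{D}'$ differ by a nonzero vector of $\mathcal{C}_{p_{k}}^{1}$ for every $k\leq n$. Hence $\pi_{p_{n}}\circ\Psi^{n}$ is injective on $\mathcal{D}'$. Again by $(*)$, its Jacobian on $\mathcal{D}'$ is at least a constant times $2^{n}$. Since its image has bounded diameter, the area of $\mathcal{D}'$ is at most $C2^{-n}$. Statement~(3) follows from Fubini's theorem.\qed

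\subsection{Proof of Proposition~\ref{prop:reduction}}

We treat the two cases together. In case~(I), all quantities related to the second frequency are absent.

\step{The force}

The constant function $1$ equals $\sum_{k\text{ odd}}(g/k)e_{k}$, where $g:=2\sqrt{2/\pi}$. The components of $v:=A^{1/2}u$ therefore satisfy
\[
v_{k}''+\delta v_{k}'+k^{4}v_{k}+(|v|^{2}-\lambda)k^{2}v_{k}=
\begin{cases}gf(t)&\text{if $k$ is odd},\\ 0&\text{if $k$ is even}.\end{cases}
\]
Let $F\in\mathbb{C}\setminus\{0\}$, $p>0$ and $\sigma_{1},\sigma_{2}\in\re$ be parameters, and consider integers $1\ll J\ll M\ll N$, with $M$ even and $N$ odd. The index $j$ always runs over the odd integers with $|j|\leq J$. Set $d_{j}:=d/j$, where $d>0$ is determined by $\sum_{j}d_{j}^{2}=p$. We choose
\[
\omega_{1}:=N^{2}+\sigma_{1},\quad gB_{1}:=2\sqrt2\,|F|N^{2},\qquad
\omega_{2}:=M^{2}+\sigma_{2},\quad gB_{2}:=4\sqrt2\,d\,M^{3}.
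\]
The mode $M$ is not forced directly. It feels the second frequency only through the tension.

Let $v^{*}$ have vanishing even components, and for odd $k$ let $v_{k}^{*}$ be the solution of $v_{k}''+\delta v_{k}'+k^{4}v_{k}=gf(t)$ that is bounded on $\re$, with the first sinusoid omitted when $k=N$. Since $|k^{4}-\omega_{1}^{2}|\geq N^{3}|k-N|/2$ for $k\neq N$, the first sinusoid contributes $O(1/N)$ to $|v^{*}|$. The contribution of the second one to the odd mode $M+l$ is bounded by $C/|l|$. For fixed $l$, it is $\sqrt2\,(d/l)\cos\omega_{2}t+o(1)$ as $M\to+\infty$. Hence
\begin{equation}
\sup_{t}|v^{*}(t)-\widehat v(t)|\leq C\sqrt{p/J}+o(1),\qquad
\widehat v(t):=\sqrt2\cos(\omega_{2}t)\sum_{j}d_{j}e_{M+j},
\label{eqn:vstar}
\end{equation}
as $M,N\to+\infty$. In case~(I) we have $\widehat v=0$ and $\sup_{t}|v^{*}(t)|=O(1/N)$.

\step{Complex coordinates}

The variable $\psi:=(v-v^{*})-iA^{-1}(v-v^{*})'$ identifies $\HH_{w}$ with the complexification of $H$. In this variable, (\ref{eqn:beam}) reads
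\begin{equation}
\psi'=iA\psi-i\delta\Imag\psi+i(|v|^{2}-\lambda)v-2\sqrt2\,i|F|\cos(\omega_{1}t)\,e_{N},
\qquad v=v^{*}+\Real\psi.
\label{eqn:psi}
\end{equation}
This is a perturbation of a unitary group by a cubic polynomial whose coefficients are bounded independently of $J$, $M$, $N$.

Set $\theta_{1}:=\omega_{1}t+\theta_{0}$, where $-i|F|e^{-i\theta_{0}}=F$, and set $\theta_{2}:=\omega_{2}t$, $\theta_{3}:=2Mt$. In the two cases we write
\begin{align*}
\text{(I)}\quad&\psi=\sqrt2\,\alpha e^{i\theta_{1}}e_{N}+\beta e_{1}+\phi,\\
\text{(II)}\quad&\psi=\sqrt2\,\alpha e^{i\theta_{1}}e_{N}+\sqrt2\,\beta e^{i\theta_{2}}e_{M}+\sum_{j}\sqrt2\,b_{j}e^{i(\theta_{2}+j\theta_{3})}e_{M+j}+\phi,
\end{align*}
where $\phi$ contains all the remaining modes. We call $(\alpha,\beta)\in\mathbb{C}^{2}$ the \emph{core} variables and $(b,\phi)$ the \emph{transverse} variables.

\step{The averaged system}

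We simplify (\ref{eqn:psi}) in three stages, which are justified in the next step. First, we replace $v^{*}$ by $\widehat v$. Second, we set the transverse variables to zero in the core equations, and we drop the terms of degree two and three in these variables from the transverse equations. Third, we average over the angles $\theta_{1},\theta_{2},\theta_{3}$.

When the transverse variables vanish, the tension is
\[
m_{0}=m+\Real(\alpha^{2}e^{2i\theta_{1}})+\Real\left((p+\beta^{2})e^{2i\theta_{2}}\right),
\]
where the last term is absent in case~(I), and
\[
m:=|\alpha|^{2}+(\Real\beta)^{2}\quad\text{in case (I)},\qquad
m:=|\alpha|^{2}+|\beta|^{2}+p\quad\text{in case (II)}.
\]
The nonlinear term in the equation for $\alpha$ is $\frac i2(m_{0}-\lambda)(\alpha+\overline\alpha e^{-2i\theta_{1}})$. In both cases we therefore obtain
\begin{gather}
\alpha'=\left(-\frac\delta2+i\left(\frac{m-\lambda}{2}+\frac{|\alpha|^{2}}{4}-\sigma_{1}\right)\right)\alpha+F,
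\label{eqn:alpha}\\
\phi=w-iA^{-1}w',\qquad w''+\delta w'+A(A-\lambda+m)w=0,
\label{eqn:phi}
\end{gather}
with $w$ real. In case~(I) the system is completed by
\begin{equation}
\beta=\beta_{0}-i\beta_{0}',\qquad \beta_{0}''+\delta\beta_{0}'+(1-\lambda+m)\beta_{0}=0,
\label{eqn:betaI}
\end{equation}
with $\beta_{0}$ real. In case~(II), with $D:=(m-\lambda)/2-\sigma_{2}$, it is completed by
\begin{align}
\beta'&=\left(-\frac\delta2+iD\right)\beta+\frac i4(p+\beta^{2})\overline\beta,
\label{eqn:betaII}\\
b_{j}'&=\left(-\frac\delta2+i(D+j^{2}+d_{j}^{2})\right)b_{j}-\frac i2d_{j}^{2}\,\overline{b_{-j}}.
\label{eqn:b}
\end{align}

To check (\ref{eqn:b}), note that $(M+j)^{2}-\omega_{2}-2Mj=j^{2}-\sigma_{2}$. The terms independent of $b$ carry the factor $e^{-ij\theta_{3}}$ and have mean zero. The variation of the tension produces the term $2i\langle\widehat v,\Real\psi\rangle\widehat v$, whose contribution to $b_{j}'$ is
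\[
id_{j}(1+\cos2\theta_{2})\sum_{l}d_{l}\left(b_{l}e^{i(l-j)\theta_{3}}+\overline{b_{l}}\,e^{-2i\theta_{2}-i(l+j)\theta_{3}}\right).
\]
Since $d_{-j}=-d_{j}$, its mean is $id_{j}^{2}b_{j}-\frac i2d_{j}^{2}\overline{b_{-j}}$.

\step{Validity of the averaged system}

Fix $\delta$, $\lambda$, $F$, $p$, $\sigma_{1}$, $\sigma_{2}$ and a time $T_{1}$. Use the variables $\mathbf{w}:=(\alpha,\beta,b/\varrho,\phi/\varrho)$, where $\varrho>0$. The averaged system does not depend on $\varrho$. Let the transverse components of $\mathbf{w}$ start in a fixed ball, and let the core components start in a compact set on which the averaged flow exists up to time $T_{1}$. We claim the following.

\begin{itemize}
\item[$(**)$] If we take successively $\varrho$ small and $J$, $M$, $N$ large, then the exact evolution over any time interval of length at most $T_{1}$ is as close as we wish to the averaged one, in the $C^{1}$ norm with respect to $\mathbf{w}$.
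\end{itemize}

Conjugate both systems by the unitary group generated by $iA$ on $\phi$ and by $ij^{2}$ on $b_{j}$. The averaged vector field becomes a polynomial whose coefficients are bounded independently of $\varrho$, $J$, $M$, $N$.

The terms dropped at the second stage are polynomials with coefficients $O(\varrho)$, uniformly in $J$, $M$, $N$. Those dropped at the first stage have coefficients $O(\sup_{t}|v^{*}-\widehat v|/\varrho)$. By (\ref{eqn:vstar}) they are small once $J$, $M$, $N$ are large.

It remains to treat the terms with mean zero. In the equations for $\alpha$, $\beta$ and $b$ there are finitely many of them. Their frequencies are $l_{1}\omega_{1}+l_{2}\omega_{2}+2Ml_{3}+l_{4}$, where $(l_{1},l_{2},l_{3})\neq0$ and the integers $l_{i}$ are bounded in terms of $J$. The equation for $\phi$ is at this point linear and diagonal in $\phi$. On the mode $k$, the frequencies are $\pm2\omega_{i}$ and $\pm2\omega_{i}-2k^{2}$, with $k\neq M,N$. All these frequencies are large when $J\ll M\ll N$, uniformly in $k$.

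The time primitive $\mathsf{G}(t,\mathbf{w})$ of the mean zero terms is therefore a polynomial with arbitrarily small coefficients. The substitution $\mathbf{w}=\widetilde{\mathbf{w}}+\mathsf{G}(t,\widetilde{\mathbf{w}})$ removes these terms, up to an error that is small in $C^{1}$ on bounded sets. Gronwall's lemma, applied to the equation and to its linearization, now proves $(**)$.

\step{Scaling of the core variables}

We now choose the parameters of the averaged system. We set
\begin{align*}
\text{(I)}\quad&n:=\lambda-1-a\delta^{2},&&m_{*}:=n,&&\Gamma:=2/n;\\
\text{(II)}\quad&n\text{ large},\quad p:=2\Gamma n,&&m_{*}:=n+p,&&\Gamma:=27/(8q).
\end{align*}
In case~(I) we take $\lambda$ close to $1+16q/27$ and $\delta$ small. Since $q<1/3$, this value of $\lambda$ lies in $(1,6/5)$. In both cases $\ep:=\delta/n$ is small, and $27/(8\Gamma)$ is close or equal to $q$.

Define $\sigma_{1}$ and $F$ by
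\[
\Delta:=\frac{m_{*}-\lambda}{2}+\frac n4-\sigma_{1}=-\frac32n+\frac23\left(\frac14-c\right)n\ep^{2},
\qquad
F:=\left(\frac\delta2-i\Delta\right)\sqrt n.
\]
In case~(II), define $\sigma_{2}$ by
\[
D_{*}:=\frac{m_{*}-\lambda}{2}-\sigma_{2}=\frac p4-\frac{1}{\Gamma}\left(a+\frac14\right)n\ep^{2}.
\]
Introduce real variables $\xi,\xi_{1},x,x_{1}$ through
\[
\alpha=\sqrt n\,(1+\ep^{2}\xi+i\ep^{3}\xi_{1}),\qquad
\beta=\begin{cases}\sqrt n\,\ep^{2}(x-i\delta x_{1})&\text{in case (I)},\\
\sqrt n\,\ep^{2}(ix+\ep x_{1})&\text{in case (II)}.\end{cases}
\]
A dot denotes the derivative with respect to $\delta t$. The error terms below are polynomials, so the estimates also hold for their derivatives on bounded sets.

In both cases
\begin{equation}
m-m_{*}=n\left(2\ep^{2}\xi+\ep^{4}(\xi^{2}+x^{2})+O(\ep^{6})\right).
\label{eqn:m}
\end{equation}
The coefficient of $i\alpha$ in (\ref{eqn:alpha}) is thus $\Delta+n\left(\frac32\ep^{2}\xi+\ep^{4}(\frac34\xi^{2}+\frac12x^{2})+O(\ep^{6})\right)$. Taking real and imaginary parts in (\ref{eqn:alpha}), we find
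\[
\dot\xi+\tfrac12\xi=\tfrac32\xi_{1}+O(\ep^{2}),\qquad
\dot\xi_{1}+\tfrac12\xi_{1}=\tfrac23\left(\tfrac14-c\right)\xi+\tfrac94\xi^{2}+\tfrac12x^{2}+O(\ep^{2}).
\]
Equations (\ref{eqn:betaI}) and (\ref{eqn:betaII}) become, respectively,
\begin{align*}
\text{(I)}\quad&\dot x=x_{1},&&\dot x_{1}+x_{1}=(a-\Gamma\xi)x+O(\ep^{2});\\
\text{(II)}\quad&\dot x+\tfrac12x=\Gamma x_{1}+O(\ep^{2}),&&\dot x_{1}+\tfrac12x_{1}=\left(\Gamma^{-1}(a+\tfrac14)-\xi\right)x+O(\ep^{2}).
\end{align*}
Without the error terms, both systems are equivalent to
\[
\ddot x+\dot x=(a-\Gamma\xi)x,\qquad \ddot\xi+\dot\xi+c\xi=\tfrac{27}{8}\xi^{2}+\tfrac34x^{2}.
\]
With $Z:=\Gamma\xi$ and $X:=\sqrt{3\Gamma/4}\,x$, this is (\ref{eqn:model}) with $27/(8\Gamma)$ in place of $q$. Hence, in suitable affine coordinates $z\in\re^{4}$, the core vector field is as close to $\FF$ as we wish, in $C^{2}$ on bounded sets.

\step{The transverse variables}

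Consider the operator
\[
K:=\left(A(A-\lambda+m_{*})-\delta^{2}/4\right)^{1/2}
\]
on the modes contained in $\phi$. It satisfies $K\geq A/2$. In case~(I) this is because $A\geq4$ on these modes and $\delta$ is small, and in case~(II) because $n$ is large. By (\ref{eqn:phi}), the variable $\widetilde\phi:=w-iK^{-1}(w'+\delta w/2)$ satisfies
\[
\widetilde\phi'=(iK-\delta/2)\widetilde\phi+i(m-m_{*})K^{-1}A\Real\widetilde\phi.
\]
If in (\ref{eqn:b}) we omit the damping and replace $D$ by $D_{*}>0$, the quadratic forms
\[
|b_{j}|^{2}+|b_{-j}|^{2}-\frac{d_{j}^{2}}{D_{*}+j^{2}+d_{j}^{2}}\Real(b_{j}b_{-j})
\]
are conserved. Each lies between $1/2$ and $3/2$ times $|b_{j}|^{2}+|b_{-j}|^{2}$.

Let $\YY$ be the space of transverse variables, with squared norm equal to $|\widetilde\phi|^{2}$ plus the sum of these forms over $j>0$. This norm is equivalent to the original one, with constants independent of $J$, $M$, $N$. By (\ref{eqn:m}) we have $(m-m_{*})/\delta=O(\ep)$. Hence $y:=(b,\phi)/\varrho$ satisfies
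\[
\dot y=\left(\mathsf{S}-\tfrac12\right)y+O(\ep)y,
\]
where $\mathsf{S}$ is skew-adjoint in $\YY$. Here $O(\ep)$ stands for a bounded operator that depends polynomially on $z$, with bounds independent of $J$, $M$, $N$.

\step{Conclusion}

First choose $\mathcal{I}$ and $\delta_{0}$ small in case~(I), or $n$ large in case~(II). By the last two steps and Gronwall's lemma, the averaged flow over a time $\tau/\delta$ is then a $(\tau,\eta/3)$-map for all $\tau\in[\tau_{0},\tau_{0}+1]$, with $R=e^{\tau\mathsf{S}}$.

Next choose $\varrho$, $J$, $M$, $N$ according to $(**)$, so that the exact evolution is a $(\tau,2\eta/3)$-map. Let $L_{t}$ be the composition $(u,u')\mapsto\psi\mapsto(z,y)$. Its linear part depends on $t$ only through rotations, and the core variables involve only two modes. This proves statements (1) and~(2).

Finally, keep the integers, the number $\varrho$ and the scalings fixed. Change $\delta$, $\lambda$, $B_{i}$, $\omega_{i}$ slightly, and define $v^{*}$, $\widehat v$, $\theta_{1}$, $\theta_{2}$ with the new values. The coefficients of the averaged system, and all the bounds used for $(**)$, change only slightly. An additional force $\widetilde f$ adds the small term $-iA^{-1/2}\widetilde f$ to (\ref{eqn:psi}). So we still have $(\tau,\eta)$-maps.

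In case~(I) the coordinates $L_{t}$ have period $2\pi/\omega_{1}$. In case~(II), with $\omega_{1}/\omega_{2}$ rational, we replace $2M$ in the definition of $\theta_{3}$ by a nearby rational multiple of $\omega_{2}$. This adds an arbitrarily small linear term to the equations for $b$, and it makes $L_{t}$ periodic, with a period commensurable with that of $f$.\qed

\end{document}
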